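# A Short Proof of the Necessity of Relay Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of a theorem of Koyuncu and Jafarkhani: in a network of $R$ parallel amplify-and-forward relays, a power-independent beamforming codebook has full diversity if and only if it contains a single-relay selection (SRS) codebook. The proof exhibits one channel event on which no codebook vector has a signal-to-noise ratio above $R^2$. The event constrains each channel gain separately, so its probability is an explicit product.

The same event yields the companion theorems on power-dependent codebooks, small codebooks, and orthogonal multiple-relay selection (OMRS). It also shows that optimal large codebooks approach SRS at rate $1/P$, improving on the rate $1/\log P$, where $P$ is the power level.

## I. Introduction

Amplify-and-forward (AF) relays that know the channel state can choose their powers and phases jointly, and thereby act as a distributed beamformer [1]. When feedback is limited, the receiver instead picks a beamforming vector from a codebook. A few feedback bits already give the full diversity order [2].

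The simplest such scheme is single-relay selection (SRS), in which only one relay transmits at a time. SRS has full diversity [2], [3]. Zhao, Adve and Lim [4] observed that different orthogonal codebooks, which are equivalent for a multiple-antenna transmitter, are not equivalent for relays.

Koyuncu and Jafarkhani [5] proved that SRS is unavoidable: every fixed codebook with full diversity contains an SRS codebook. They extended this to codebooks that vary with the power level. For codebooks with fewer vectors than there are relays, they showed that optimality forces the vectors to have disjoint supports.[^1]

The difficulty in [5] lies in a lower bound on the symbol error rate (SER). There, the signal-to-noise ratio (SNR) is bounded using the product of a shifted gamma variable and the ratio of the largest to the smallest of $R$ exponential variables. The distribution of the ratio is computed in closed form. The density of the product is then bounded from below and integrated against an estimate of the Gaussian tail.

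Our contribution is to replace this calculation by one event and one chain of inequalities (Lemma 1). A relay with a faded incoming link and a strong outgoing link transmits mostly noise. If every codebook vector uses such a relay, and the remaining relays have weak enough outgoing links, then no relay's signal exceeds the total noise. The resulting bound is also stronger: a factor of the form $\xi^{3/2}e^{-C/\xi}$ in [5] becomes a power of $\xi$.

Several ingredients are not ours. The parameter $\xi$, the role of amplified noise, and the sets of relays to which the bound is applied all come from [5]. Estimating an error rate through a deep-fade event is a standard method [7]. The achievability bound (Lemma 2) is known [2], and we reprove it by the familiar comparison of a two-hop link with its weaker hop [8]. No result from these papers is assumed.

Section II fixes the model, and Section III proves the two SER bounds. Section IV proves the main theorem and its power-dependent version. Section V treats small codebooks, and Section VI concludes. The Appendix, which the proofs do not use, concerns a side claim of [5] about other relay normalizations.

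*Notation:* $[R]=\{1,\dots,R\}$. $|\mathcal A|$ is the cardinality of a set $\mathcal A$, $\mathrm Q$ is the Gaussian tail function, and $\log$ is the natural logarithm. A maximum over the empty set is $0$.

[^1]: All comparisons and theorem numbers refer to the arXiv text [5]. We have not been able to consult the later journal treatment [6].

## II. Network Model and Problem Statement

### A. System Model

The model is that of [5]. A transmitter reaches a receiver through $R$ parallel relays, with no direct link. Relay $r$ has incoming channel $f_r\sim\mathcal{CN}(0,\sigma_{f_r}^2)$ and outgoing channel $g_r\sim\mathcal{CN}(0,\sigma_{g_r}^2)$. These channels are independent, and together they form the state $\mathbf h$. All noises have unit variance.

The power limits are $P_0=p_0P$ at the transmitter and $P_r=p_rP$ at relay $r$. The $p_i$ and the channel variances are fixed positive numbers. Hence the link gains

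$$a_r=P_0|f_r|^2,\qquad b_r=P_r|g_r|^2$$

are independent exponential variables with means $\alpha_rP$ and $\beta_rP$, where $\alpha_r=p_0\sigma_{f_r}^2$ and $\beta_r=p_r\sigma_{g_r}^2$.

### B. Data Transmission Scheme

Given a beamforming vector $\mathbf x\in\mathbb C^R$ with all $|x_r|\le1$, relay $r$ multiplies its received signal by $x_r\sqrt{\rho_r}$, where $\rho_r=P_r/(1+a_r)$. The receiver sees

$$\mathtt{SNR}_P(\mathbf x,\mathbf h)=\frac{P_0\left|\sum_r x_rf_rg_r\sqrt{\rho_r}\right|^2}{1+\sum_r|x_r|^2|g_r|^2\rho_r}.\tag{1}$$

Write

$$n_r=\frac{|x_r|^2b_r}{1+a_r},\qquad N=1+\sum_r n_r$$

for the noise power forwarded by relay $r$ and the total noise power. The signal power forwarded by relay $r$ is $a_rn_r$. By the triangle inequality,

$$\mathtt{SNR}_P(\mathbf x,\mathbf h)\le\frac1N\Bigl(\sum_r\sqrt{a_rn_r}\Bigr)^2.\tag{2}$$

### C. Problem Statement

Scaling $\mathbf x$ up never decreases (1). As in [5], a *codebook* is therefore a nonempty compact subset $\mathcal C$, possibly infinite, of

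$$\mathcal X=\{\mathbf x\in\mathbb C^R:\max_r|x_r|=1\}.$$

The receiver feeds back the best vector, and the SER for binary signaling is

$$\mathtt{SER}_P(\mathcal C)=\mathrm E\Bigl[\mathrm Q\Bigl(\sqrt{2\max_{\mathbf x\in\mathcal C}\mathtt{SNR}_P(\mathbf x,\mathbf h)}\Bigr)\Bigr].$$

A *d-codebook* $\mathcal D$ assigns to each $P$ a codebook $\mathcal D_P$, all of the same cardinality $|\mathcal D|$. An *i-codebook* is one that does not depend on $P$. We call $\mathcal D$ *small* if $|\mathcal D|<R$ and *large* otherwise. It is *optimal* if, for every $P$, $\mathcal D_P$ minimizes $\mathtt{SER}_P$ among codebooks of its cardinality. Its diversity is

$$\mathtt d(\mathcal D)=\lim_{P\to\infty}-\frac{\log\mathtt{SER}_P(\mathcal D_P)}{\log P}.$$

Our upper bounds on $\mathtt d$ hold for the upper limit when this limit does not exist.

An *SRS vector for relay $r$* is a vector of $\mathcal X$ that vanishes outside coordinate $r$. An *SRS codebook* consists of one SRS vector for each relay. The problem is to determine what maximal diversity forces on a codebook.

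## III. Bounds on the Performance of Codebooks

For a codebook $\mathcal C$ and a set of relays $\mathcal S\subset[R]$, let

$$\xi(\mathcal C,\mathcal S)=\min_{\mathbf x\in\mathcal C}\ \max_{r\in\mathcal S}|x_r|^2\in[0,1].$$

The minimum is attained because $\mathcal C$ is compact. Note that $\xi(\mathcal C,[R])=1$.

**Lemma 1.** *There is a constant $c>0$, depending only on the network, such that for all $P\ge1$, all codebooks $\mathcal C$, and all $\mathcal S\subset[R]$,*

$$\mathtt{SER}_P(\mathcal C)\ \ge\ c\,\xi(\mathcal C,\mathcal S)^{R-|\mathcal S|}\,P^{-|\mathcal S|}.\tag{3}$$

*Proof.* Write $\xi=\xi(\mathcal C,\mathcal S)$; we may assume $\xi>0$. Let $E$ be the event that

$$a_r\le1\ \text{ and }\ b_r\ge2P\quad\text{for }r\in\mathcal S,\qquad\qquad b_r\le\xi P\quad\text{for }r\notin\mathcal S.$$

Suppose that $E$ occurs, and take any $\mathbf x\in\mathcal C$. Some $q\in\mathcal S$ has $|x_q|^2\ge\xi$, so $N\ge n_q\ge\xi P$. Therefore

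$$a_rn_r\le n_r\le N\quad\text{for }r\in\mathcal S,\qquad\qquad a_rn_r\le b_r\le\xi P\le N\quad\text{for }r\notin\mathcal S.$$

By (2), $\mathtt{SNR}_P(\mathbf x,\mathbf h)\le R^2$. Since $\mathbf x$ was arbitrary, $\mathtt{SER}_P(\mathcal C)\ge\mathrm Q(R\sqrt2)\Pr(E)$. By independence,

$$\Pr(E)=\prod_{r\in\mathcal S}\bigl(1-e^{-1/(\alpha_rP)}\bigr)e^{-2/\beta_r}\prod_{r\notin\mathcal S}\bigl(1-e^{-\xi/\beta_r}\bigr).$$

Concavity gives $1-e^{-tu}\ge t(1-e^{-u})$ for $0\le t\le1$. Taking $t=1/P$ in the first product and $t=\xi$ in the second proves (3), with

$$c=\mathrm Q(R\sqrt2)\prod_{r=1}^R(1-e^{-1/\alpha_r})(1-e^{-1/\beta_r})e^{-2/\beta_r}.\qquad\blacksquare$$

The proof uses only $|x_r|\le1$, so it also covers codebooks that are not normalized to lie in $\mathcal X$. Since $e^{-1/\xi}\le R!\,\xi^R$, inequality (3) implies the bound of [5, Lemma 1]. It also gives [5, Theorem 1]: if $\mathcal S$ meets the support of every vector of an i-codebook $\mathcal C$, then $\xi>0$ and $\mathtt d(\mathcal C)\le|\mathcal S|$.

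The matching upper bound is as follows.

**Lemma 2.** *There is a constant $A$, depending only on the network, such that $\mathtt{SER}_P(\mathcal C)\le AP^{-k}$ whenever $\mathcal C$ contains SRS vectors for $k\ge1$ distinct relays.*

*Proof.* The variables $m_r=\min\{a_r,b_r\}$ are independent and exponential with means $\mu_rP$, where $\mu_r=\alpha_r\beta_r/(\alpha_r+\beta_r)$. By (1), an SRS vector for relay $r$ has SNR

$$\frac{a_rb_r}{1+a_r+b_r}\ge\frac{m_r^2}{1+2m_r}\ge\frac{m_r-1}{2}.$$

The best SNR in $\mathcal C$ is at least the average of these $k$ values. Since $\mathrm Q(\sqrt{2\gamma})\le e^{-\gamma}$, taking products over the $k$ relays gives

$$\mathtt{SER}_P(\mathcal C)\le e^{1/2}\prod_r\mathrm E\bigl[e^{-m_r/(2k)}\bigr]=e^{1/2}\prod_r\Bigl(1+\frac{\mu_rP}{2k}\Bigr)^{-1}\le AP^{-k}.\qquad\blacksquare$$

Adding vectors to a codebook cannot increase its SER. So by Lemma 2, every optimal d-codebook satisfies

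$$\mathtt{SER}_P(\mathcal D_P)\le AP^{-\min\{R,|\mathcal D|\}}.\tag{4}$$

## IV. The Necessity of SRS

### A. I-Codebooks

We can now prove the main theorem.

**Theorem 1** ([5, Theorem 2])**.** *An i-codebook $\mathcal C$ has $\mathtt d(\mathcal C)=R$ if and only if it contains an SRS codebook.*

*Proof.* If $\mathcal C$ contains an SRS codebook, then Lemma 1 with $\mathcal S=[R]$ and Lemma 2 give $cP^{-R}\le\mathtt{SER}_P(\mathcal C)\le AP^{-R}$ for $P\ge1$. Hence $\mathtt d(\mathcal C)=R$.

Conversely, fix a relay $r$. For any codebook $\mathcal C$ and any $P\ge1$, Lemma 1 with $\mathcal S=[R]\setminus\{r\}$ reads

$$\min_{\mathbf x\in\mathcal C}\ \max_{q\ne r}|x_q|^2\ \le\ c^{-1}P^{R-1}\,\mathtt{SER}_P(\mathcal C).\tag{5}$$

If $\mathtt d(\mathcal C)=R$, the right side tends to $0$, so the left side equals $0$. A minimizing vector is then an SRS vector for relay $r$. $\blacksquare$

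### B. D-Codebooks

The *upper limit* $\limsup\mathcal D$ is the set of all $\mathbf x$ with $\liminf_{P\to\infty}\operatorname{dist}(\mathbf x,\mathcal D_P)=0$. The *lower limit* is the set of all $\mathbf x$ with $\operatorname{dist}(\mathbf x,\mathcal D_P)\to0$. When the two sets agree, we denote them by $\lim\mathcal D$.

We need one elementary fact about these limits. Its counting step is also used in [5].

**Lemma 3.** *Choose $\mathbf v_{1,P},\dots,\mathbf v_{K,P}\in\mathcal D_P$ for each $P$. Along some sequence $P\to\infty$, these converge to vectors $\mathbf v_1,\dots,\mathbf v_K\in\mathcal X\cap\limsup\mathcal D$. If the $\mathbf v_i$ are distinct, $|\mathcal D|=K$, and $\lim\mathcal D$ exists, then $\lim\mathcal D=\{\mathbf v_1,\dots,\mathbf v_K\}$.*

*Proof.* The first claim follows from the compactness of $\mathcal X^K$. If $\lim\mathcal D$ had $K+1$ points, then disjoint balls around them would all meet $\mathcal D_P$ for large $P$. This is impossible when $|\mathcal D_P|=K$. $\blacksquare$

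**Theorem 2** (cf. [5, Theorem 3])**.** *Let $\mathtt d(\mathcal D)=R$, and put $\epsilon_P=c^{-1}P^{R-1}\mathtt{SER}_P(\mathcal D_P)$, so that $\epsilon_P=P^{-1+o(1)}$.*

1. *Whenever $P\ge1$ and $\epsilon_P<1$, the codebook $\mathcal D_P$ contains distinct vectors $\mathbf v_{1,P},\dots,\mathbf v_{R,P}$ such that every coordinate of $\mathbf v_{r,P}$ other than the $r$th has squared modulus at most $\epsilon_P$.*
2. *$\limsup\mathcal D$ contains an SRS codebook.*
3. *If $\lim\mathcal D$ exists, it contains an SRS codebook, and it equals one when $|\mathcal D|=R$.*

*Every optimal large d-codebook has $\mathtt d(\mathcal D)=R$ and $\epsilon_P\le A/(cP)$.*

*Proof.* Apply (5) to $\mathcal D_P$, and let $\mathbf v_{r,P}$ attain the minimum. If $\epsilon_P<1$, the only coordinate of $\mathbf v_{r,P}$ with modulus one is the $r$th, so these $R$ vectors are distinct. This proves 1.

Since $\epsilon_P\to0$, the limit vectors in Lemma 3 form an SRS codebook, which proves 2 and 3. The last sentence follows from (4) and Lemma 1 with $\mathcal S=[R]$. $\blacksquare$

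In [5], part 1 has the bound $C/\log P$ for $P>\Psi$. For optimal codebooks, Theorem 2 improves this to $A/(cP)$ for $P>\max\{1,A/c\}$, with constants independent of $\mathcal D$. This is the rate that [5] conjectured to be necessary.

For an arbitrary full-diversity $\mathcal D$, Theorem 2 gives $\epsilon_P\le1/\log P$ beyond a threshold that depends on $\mathcal D$. That dependence cannot be removed, because $\mathcal D_P$ can be changed on any bounded range of $P$ without affecting the diversity. The proof in [5] uses optimality to obtain its uniform threshold.

## V. Small Codebooks and the Necessity of OMRS

For each $\mathbf x\in\mathcal X$, fix an index $\iota(\mathbf x)$ with $|x_{\iota(\mathbf x)}|=1$.

### A. Diversity Limitations of Small Codebooks

**Theorem 3** ([5, Theorem 4])**.** *Every d-codebook satisfies $\mathtt d(\mathcal D)\le\min\{R,|\mathcal D|\}$. Optimal d-codebooks attain this bound, and so do i-codebooks with SRS vectors for $\min\{R,|\mathcal D|\}$ distinct relays.*

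*Proof.* The set $\mathcal S=\{\iota(\mathbf x):\mathbf x\in\mathcal D_P\}$ has $|\mathcal S|\le\min\{R,|\mathcal D|\}$ and $\xi(\mathcal D_P,\mathcal S)=1$. Lemma 1 gives $\mathtt{SER}_P(\mathcal D_P)\ge cP^{-\min\{R,|\mathcal D|\}}$ for $P\ge1$. Attainment follows from (4) and Lemma 2. $\blacksquare$

### B. The Necessity of OMRS for I-Codebooks

A codebook is an *OMRS codebook* if $\sum_r|x_r||y_r|=0$ for all distinct vectors $\mathbf x,\mathbf y$ in it. Equivalently, its vectors have pairwise disjoint supports.

**Theorem 4** ([5, Theorem 5])**.** *An i-codebook $\mathcal C$ with $\mathtt d(\mathcal C)=|\mathcal C|\le R$ is an OMRS codebook.*

*Proof.* Let $\mathcal C$ be any codebook with $K\le R$ vectors. Take distinct $\mathbf x,\mathbf y\in\mathcal C$ and a relay $r$, and set

$$\mathcal S=\{r\}\cup\{\iota(\mathbf z):\mathbf z\in\mathcal C\setminus\{\mathbf x,\mathbf y\}\}.$$

Then $|\mathcal S|\le K-1$ and $1\ge\xi(\mathcal C,\mathcal S)\ge\min\{|x_r|^2,|y_r|^2\}\ge(|x_r||y_r|)^2$. For $P\ge1$, Lemma 1 gives

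$$(|x_r||y_r|)^{2R}\le c^{-1}P^{K-1}\,\mathtt{SER}_P(\mathcal C).\tag{6}$$

If $\mathtt d(\mathcal C)=K$, the right side tends to $0$, so $|x_r||y_r|=0$. $\blacksquare$

### C. The Necessity of OMRS for D-Codebooks

**Theorem 5** (cf. [5, Theorem 6])**.** *Let $\mathtt d(\mathcal D)=|\mathcal D|=K\le R$, and put $\epsilon_P=c^{-1}P^{K-1}\mathtt{SER}_P(\mathcal D_P)$, so that $\epsilon_P=P^{-1+o(1)}$.*

1. *For all $P\ge1$ and distinct $\mathbf x,\mathbf y\in\mathcal D_P$, we have $\sum_r|x_r||y_r|\le R\,\epsilon_P^{1/(2R)}$.*
2. *$\limsup\mathcal D$ contains an OMRS codebook with $K$ vectors.*
3. *If $\lim\mathcal D$ exists, it is an OMRS codebook with $K$ vectors.*

*Every optimal d-codebook with $|\mathcal D|=K\le R$ has $\mathtt d(\mathcal D)=K$ and $\epsilon_P\le A/(cP)$.*

*Proof.* Part 1 follows from (6) applied to $\mathcal D_P$. Next, apply Lemma 3 to the $K$ vectors of $\mathcal D_P$. The limit vectors lie in $\mathcal X$ and, by part 1, have pairwise disjoint supports. In particular they are distinct, which proves 2 and 3. The last sentence follows from Theorem 3 and (4). $\blacksquare$

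Since $\log P\le2RP^{1/(2R)}$, part 1 implies the bound $C/\log P$ of [5] for optimal codebooks. The constant $C$ is independent of $\mathcal D$, and the bound holds for all $P>1$.

An SRS codebook is an OMRS codebook with $R$ vectors. Theorems 2 and 5 therefore give the universal necessary condition of [5]: the upper limit of every optimal d-codebook contains an OMRS codebook with $\min\{R,|\mathcal D|\}$ vectors.

## VI. Conclusions

The necessity of relay selection follows from a single event on which no relay delivers more signal power than the total noise power. Applying it to different sets of relays recovers all six theorems of [5], with polynomial rates in place of logarithmic ones. We have not addressed the two sufficiency conjectures of [5], which concern OMRS and the rate $1/P$.

## Appendix: Other Normalization Factors

The theorems of [5] are stated for the normalization $\rho_r$ used above. A closing clause of [5, Lemma 1] asserts that its lower bound also holds for all factors $\rho_r'\le\rho_r$. We have omitted this clause because it is false in that generality. Its proof replaces $\rho_r'$ by $\rho_r$ in a ratio that is not monotone in these factors.

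For a counterexample, let $R=2$, set all $p_i$ and channel variances to $1$, and take

$$\mathcal C=\{(1,1),(1,-1)\},\qquad\rho_r'=\frac{P}{1+P\max\{1,|f_r|^2\}}\le\min\{\rho_r,1\}.$$

With $\mathcal S=\{1\}$, the clause would bound the SER below by a constant times $1/P$.

Put $u_r=\min\{1,|f_r|^2\}$. For $P\ge1$ we have $P|f_r|^2\rho_r'\ge Pu_r/2$. The two vectors have the same noise power, so by the parallelogram law the better one has

$$\mathtt{SNR}\ge\frac P2\cdot\frac{u_1|g_1|^2+u_2|g_2|^2}{1+|g_1|^2+|g_2|^2}.$$

Outside an event of probability at most $2P^{-2}$, both $|g_r|^2$ are at most $2\log P$. Set $t=P/(2+8\log P)$. Since $u_1$ has density at most $1$ on $[0,1)$ and an atom at $1$,

$$\mathtt{SER}\le\frac2{P^2}+\Bigl(\mathrm E\,\frac1{1+tu_1}\Bigr)^2\le\frac2{P^2}+\Bigl(\frac{1+\log(1+t)}{t}\Bigr)^2=O\Bigl(\frac{\log^4P}{P^2}\Bigr).$$

This contradicts the clause.
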